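\documentclass[11pt,reqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{A Martingale Proof of Gaussian Fluctuations in Planar Euclidean Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We give a short proof of Su's joint central limit theorem for the traveling-salesman length, the minimum perfect-matching length, and the Held--Karp bound of random points in a square, and of the boundary criterion behind it. The points are revealed square by square, with area as time. The Doob martingale of the error made by cutting the problem into cells is then $1/2$-H\"older in the limit, and such a martingale is constant. A point left over by one square is absorbed by the squares not yet revealed, so a single recursion handles both empty cells and matching parity. Both theorems are obtained in their original generality, including Wasserstein convergence, fixed sample sizes, arbitrary norms, sampling laws with a singular part, and positive definiteness in the Euclidean case.

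\section{Introduction}

The shortest tour through $n$ uniform points in $D=[0,1]^2$ has length of order $\sqrt n$, as do the minimum perfect matching and the Held--Karp relaxation \citep{BHH,Steele,GB91,Yukich}. The problem of Gaussian fluctuations for tours and matchings, recorded in \citet[Section~5]{Cha14}, was solved by \citet{Su}. This paper gives a simpler proof of Su's results.

We keep Su's starting point. Divide $D$ into the family $\cC_k$ of $k^2$ equal cells, let $H_Q$ be the cost computed within a cell $Q$, and define the cutting error of a configuration $S$ by
\begin{equation}\label{eq:cut}
 R_k(S)=H(S)-\sum_{Q\in\cC_k}H_Q(S\cap Q).
\end{equation}
For Poisson input the sum has independent terms. A Gaussian limit therefore follows once $\Var R_k$ is known to be small whenever the cells contain many points.

Reveal the points one small square at a time, in a nested order, and let $Y_t$ be the conditional mean of $R_k$ when area $t$ has been revealed. A square of side $b$ interacts with its exterior only through its boundary, so revealing it should move $Y$ by $O(b)$. This takes time $b^2$. In the limit we thus obtain a martingale with
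\[
 |Y_t-Y_s|\le C\sqrt{|t-s|}.
\]
A continuous martingale is a time-changed Brownian motion, and Brownian motion violates such a bound at almost every time. Hence $Y$ is constant, which is the required variance estimate.

There is one obstacle. Seen from outside, the contents of a square act as either one point or no point. For tours the two cases are an occupied and an empty square; for matchings they are an odd and an even count. Adding one point may change the cost by much more than $b$. The martingale, however, involves only the \emph{mean} of this change over the unrevealed squares. We bound that mean by a multiple of the expected distance to the nearest occupied unrevealed square, using the same argument for all three costs.

\subsection{Limit theorems for the three costs}

The basic case of the result is the following.

\begin{corollary}[Uniform Euclidean samples]\label{cor:main}
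Let $T_n$, $M_n$, and $L_n$ be the Euclidean tour, matching, and Held--Karp costs of the same $n$ independent uniform points in $D$. As $n\to\infty$ through even integers,
\[
 (T_n-\E T_n,\ M_n-\E M_n,\ L_n-\E L_n)\xrightarrow{W_2}\cN(0,S_1)
\]
for a positive-definite matrix $S_1$, which is also the limit of the covariance matrices.
\end{corollary}

The full statement is Theorem~\ref{thm:main}, which is Theorem~8.1 of \citet{Su}. It allows finitely many norms, Poisson or fixed sample sizes, and every sampling law whose absolutely continuous part has an almost everywhere positive density. We also prove Su's criterion for general costs, Theorem~\ref{thm:criterion}. Neither theorem asserts a rate. Our compactness argument does not give the additional rate in Corollary~3.1 of that paper.

\subsection{The simplifications and related work}

\citet{Su} proves the variance estimate by an orthogonal decomposition on a forest, selection of a scale, truncation, and a conditional Berry--Esseen bound. Lemma~\ref{lem:holder} replaces these steps. Matching is treated there by a separate theory involving conditioning on cell parities, parity couplings, and the variance of a conditional mean. Parity patterns are also the main difficulty in the variance bound of \citet{Feng}. Here Section~\ref{sec:collapse} covers the three costs together and never conditions on a parity.

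The later steps are shortened as well. Lebesgue differentiation takes the place of the Hellinger comparison of cell laws. One change of measure takes the place of count windows, couplings of neighboring sample sizes, and uniform higher-moment bounds. An explicit configuration removes the need for the separation theorem of \citet{FP}.

From \citet{Su} we retain the approximation by independent cells, the series proving square integrability, the identification of $\beta$ by differentiation, and the reduction of nondegeneracy to deterministic unboundedness. The conflict between a surface bound and Gaussian fluctuations in two dimensions is due to \citet{AW}, who also use martingales; see \citet{Cha18} for a quantitative form. Spatial Doob martingales give central limit theorems for stabilizing functionals \citep{KL,PY}, and control of martingale increments through unrevealed points is familiar from concentration bounds for tours \citep{RT}. Our ordering of squares is Morton's, and Lemma~\ref{lem:pack} is a Whitney-type packing argument. The passage to fixed sample sizes follows the method of \citet{LeCam} and \citet{Holst}. Patching along a boundary is classical \citep{BHH,Karp,GB91}.

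\subsection{Organization and notation}

The criterion is stated in Section~\ref{sec:criterion} and proved in Section~\ref{sec:martingale}. Section~\ref{sec:collapse} derives the cutting estimate from deterministic conditions on a cost. Under these conditions, Section~\ref{sec:laws} proves the limit theorems and Section~\ref{sec:null} examines zero variance. Section~\ref{sec:networks} applies the results to the three optimization problems.

A configuration is a finite multiset, written as a sum of point masses $\delta_x$, and $|S|$ is its size. Squares are closed and axis-parallel. The lower-left corner of $Q$ is $z_Q$, and its interior in $\R^2$ is $Q^\circ$. When points or masses are divided among cells, an interior grid line is assigned to the cells above it or to its right. We write $m$ for Lebesgue measure on $D$, $\cP_\kappa$ for a Poisson process with intensity measure $\kappa$, and $\cP_\lambda$ for $\cP_{\lambda m}$. A bar denotes centering: $\bar X=X-\E X$. The arguments of $H$, $H_Q$, and $R_k$ are omitted when the process is clear.

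Convergence in the quadratic Wasserstein distance $W_2$ is equivalent to weak convergence with convergence of second moments, and also to convergence of the expectations of all continuous functions of at most quadratic growth \citep[Definition~6.8 and Theorem~6.9]{Villani}. In particular, it includes convergence of means and covariances. Gaussian laws may be singular.

\section{The criterion for general costs}\label{sec:criterion}

Let $H$ be a measurable map from configurations in $D$ to $\R^r$. For a square $Q$ of side $b$, define
\[
 H_Q(S)=bH\bigl((S-z_Q)/b\bigr).
\]
Put $P_\lambda=H(\cP_\lambda)$, $N_\lambda=|\cP_\lambda|$, and $R_{\lambda,k}=R_k(\cP_\lambda)$. Given a square $B\subset Q\in\cC_k$, let $\cP_\lambda^{(B)}$ be the result of resampling $\cP_\lambda$ independently inside $B$, and set
\[
 \Delta_{B,Q}H=R_k(\cP_\lambda)-R_k(\cP_\lambda^{(B)}).
\]
Only the terms $H$ and $H_Q$ of \eqref{eq:cut} contribute to this difference.

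\begin{theorem}[Boundary criterion]\label{thm:criterion}
Let $C>0$, and let $\eta:[1,\infty)\to[0,\infty)$ tend to zero at infinity. Assume that every coordinate $H_a$ satisfies
\begin{equation}\label{eq:hyp}
 \E(|\Delta_{B,Q}H_a|-Cb)_+^2\le b^2\eta(\lambda b^2)
\end{equation}
for all $k\ge1$, $Q\in\cC_k$, squares $B\subset Q$ of side $b$, and $\lambda\ge b^{-2}$. Then $P_\lambda\in L^2$ for all $\lambda>0$, and:
\begin{enumerate}
\item[(i)] For some function $\rho$ tending to zero at infinity, $\|\bar R_{\lambda,k}\|_2\le\rho(\lambda/k^2)$ whenever $\lambda/k^2$ is sufficiently large.
\item[(ii)] For some positive semidefinite $\Sigma_P$ and some $\beta\in\R^r$, as $\lambda\to\infty$,
\begin{equation}\label{eq:hom}
 \Bigl(\bar P_\lambda,\frac{\bar N_\lambda}{\sqrt\lambda}\Bigr)\xrightarrow{W_2}
 \cN\left(0,\begin{pmatrix}\Sigma_P&\beta/2\\ \beta^\top/2&1\end{pmatrix}\right),
 \qquad \frac{\E P_\lambda}{\sqrt\lambda}\longrightarrow\beta.
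\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop:cut} and \ref{prop:clt} below.
\end{proof}

\section{The martingale argument}\label{sec:martingale}

We begin with a lemma about martingales, apply it to the cutting error, and then deduce the Gaussian limit from Lindeberg's theorem.

\subsection{Martingales with square-root increments}

Two classical facts are needed. By the Dambis--Dubins--Schwarz theorem, a continuous martingale $Y$ starting at zero can be written, on an enlarged space, as $Y_t=W(\langle Y\rangle_t)$ with $W$ a Brownian motion. By the law of the iterated logarithm, $\limsup_{\epsilon\downarrow0}|W(u+\epsilon)-W(u)|/\sqrt\epsilon=\infty$ almost surely for each fixed $u$. See \citet[Sections~V.1 and II.1]{RY}.

\begin{lemma}[Square-root increments]\label{lem:holder}
Fix $C<\infty$ and an integer $q\ge2$. For each $n$, let $J_n$ be a positive integer, and let $Y^n$ be a real square-integrable martingale with $Y^n_0=0$, indexed by the numbers $i/(J_nq^j)$ in $[0,1]$. Suppose that for every fixed $j\ge0$, with $h=1/(J_nq^j)$,
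\begin{equation}\label{eq:excess}
 \sum_{i=1}^{1/h}\E\bigl(|Y^n_{ih}-Y^n_{(i-1)h}|-C\sqrt h\bigr)_+^2\longrightarrow0
 \qquad(n\to\infty).
\end{equation}
Then $\E(Y^n_1)^2\to0$.
\end{lemma}

\begin{proof}
Take an independent $U$ uniform on $\{0,\ldots,J_n-1\}$. The martingale $\sqrt{J_n}\,(Y^n_{(U+t)/J_n}-Y^n_{U/J_n})$ has the same terminal second moment and the same sums \eqref{eq:excess}. We may thus assume $J_n=1$.

For each $q$-adic $t$, \eqref{eq:excess} expresses $Y^n_t$ as a uniformly bounded variable plus one tending to zero in $L^2$, so its square is uniformly integrable. Every subsequence therefore has a further subsequence along which the finite-dimensional laws converge, with second moments, to those of a martingale $Y$ indexed by the $q$-adic times. It suffices to prove $Y_1=0$.

The increment of $Y$ over a $q$-adic interval of length $h$ is at most $C\sqrt h$ in absolute value. An interval with $q$-adic endpoints can be partitioned into such intervals, with at most $2q$ of each length. Summing a geometric series gives
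\begin{equation}\label{eq:holder}
 |Y_t-Y_s|\le C'\sqrt{|t-s|},
\end{equation}
so $Y$ extends to a bounded continuous martingale on $[0,1]$. Its quadratic variation $A$ is a limit of sums of squared increments, and is Lipschitz by \eqref{eq:holder}.

Write $Y_t=W(A_t)$, and let $Z$ be the set of $u\ge0$ at which $W(u+\epsilon)-W(u)=O(\sqrt\epsilon)$ as $\epsilon\downarrow0$. By Fubini's theorem, $Z$ almost surely has measure zero. If $t<1$ and $A'_t>0$, each small $\epsilon>0$ equals $A_{t+\delta}-A_t$ for some $\delta\le2\epsilon/A'_t$. Then \eqref{eq:holder} shows that $A_t\in Z$. Consequently
\[
 A_1=\int_0^1\one_Z(A_t)A'_t\,dt=\int_0^{A_1}\one_Z(u)\,du=0,
\]
and $Y_1=0$.
\end{proof}

\subsection{The cutting error as a martingale}

Fix $\ell\in\{2,3\}$ and any order on $\cC_k$. Order $\cC_{k\ell},\cC_{k\ell^2},\ldots$ successively, replacing each cell by its $\ell^2$ children. The children are listed by rows from top to bottom, and from right to left within a row. For a square-integrable function $F$ of a Poisson process and a cell $B$ of one of these partitions, put
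\[
 \xi_B(F)=\E[F\mid\text{points in $B$ and earlier cells}]-\E[F\mid\text{points in earlier cells}].
\]
Let $Y_{ib^2}$ be the conditional mean of $\bar F$ given the first $i$ cells of side $b$. This definition is consistent between levels and gives a martingale ending at $\bar F$. Apply Lemma~\ref{lem:holder} with $J_n=k^2$, $q=\ell^2$, and $h=b^2$. Along any sequence of processes, functions $F$, and integers $k$, we obtain $\Var F\to0$ provided that
\begin{equation}\label{eq:test}
 \sum_{B\in\cC_{k\ell^j}}\E(|\xi_B(F)|-Cb)_+^2\longrightarrow0
 \quad\text{for each fixed $j\ge0$, where } b=\frac1{k\ell^j}.
\end{equation}

\begin{proposition}[Cutting estimate]\label{prop:cut}
Condition \eqref{eq:hyp} implies assertion (i) of Theorem~\ref{thm:criterion} and $P_\lambda\in L^2$ for all $\lambda>0$.
\end{proposition}

\begin{proof}
We may take $r=1$. Let $\lambda\ge k^2$. Resampling the cells one after another and using \eqref{eq:hyp} with $B=Q$ shows that $R_{\lambda,k}$ differs from an independent copy by an $L^2$ variable. Fixing a typical value of the copy gives $R_{\lambda,k}\in L^2$.

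For $B\subset Q$, the increment $\xi_B(R_{\lambda,k})$ is the conditional mean of $\Delta_{B,Q}H$ given the points in $B$ and earlier cells. By Jensen's inequality, the sum in \eqref{eq:test} with $\ell=2$ is at most $\eta(4^{-j}\lambda/k^2)$ once $\lambda/k^2\ge4^j$. Hence $\Var R_{\lambda,k}\to0$ along every sequence with $\lambda/k^2\to\infty$. This is (i), with $\rho(s)=\sup_{\lambda/k^2\ge s}\|\bar R_{\lambda,k}\|_2$.

For integrability we use the series of \citet[Theorem~3.2]{Su}. Fix $\lambda\ge4$, and subtract a constant so that $H(\varnothing)=0$. For $u\le\lambda$, the law of $\cP_u$ has density
\begin{equation}\label{eq:density}
 e^{\lambda-u}(u/\lambda)^{|S|}\le e^\lambda
\end{equation}
relative to that of $\cP_\lambda$. Thus $k^2\E f(\cP_{\lambda/k^2})\le e^\lambda\E f(\cP_\lambda)$ whenever $f\ge0$ and $f(\varnothing)=0$.

Put $G_k=P_\lambda-R_{\lambda,k}$. Then $k(G_k-G_{2k})$ is a sum of $k^2$ independent copies of $R_2(\cP_{\lambda/k^2})$. Taking $f=|R_2|$ and $f=R_2^2$ bounds its mean and variance uniformly in $k$. It follows that $G_1-G_{2^j}$ converges in $L^2$. On the other hand, $kG_k$ is a sum with at most $N_\lambda$ nonzero terms, and the probability that some term exceeds $t$ in absolute value is at most $e^\lambda\Pp(|P_\lambda|>t)$. So $G_k\to0$ in probability, and $P_\lambda=G_1\in L^2$. Smaller intensities are covered by \eqref{eq:density}.
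\end{proof}

\subsection{From the cutting estimate to the Gaussian limit}

\begin{proposition}[Homogeneous limit]\label{prop:clt}
Suppose that $P_\lambda\in L^2$ for all $\lambda$, and that $\|\bar R_{\lambda,k}\|_2\to0$ as $\lambda/k^2\to\infty$ with $k$ a power of $2$ or of $3$. Then \eqref{eq:hom} holds.
\end{proposition}

\begin{proof}
Let $\rho(s)$ be the supremum of these norms over $\lambda/k^2\ge s$. Fix a unit vector $v\in\R^{r+1}$, and put $V_\lambda=v\cdot(\bar P_\lambda,\bar N_\lambda/\sqrt\lambda)$ and $\sigma(\lambda)=\|V_\lambda\|_2$. By \eqref{eq:density}, $\sigma$ is continuous, and $V_u^2$ is uniformly integrable for $u$ in a compact subset of $(0,\infty)$. Rescaling the cells gives independent copies $V^{(i)}_u$ of $V_u$ with
\begin{equation}\label{eq:iid}
 \Bigl\|V_{k^2u}-\frac1k\sum_{i=1}^{k^2}V_u^{(i)}\Bigr\|_2\le\rho(u),
 \qquad\text{so that}\qquad |\sigma(k^2u)-\sigma(u)|\le\rho(u).
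\end{equation}
Therefore $\sigma(4^ju)$ converges locally uniformly to a continuous function $\sigma_\infty(u)$, which is invariant under multiplication of $u$ by $4$ and by $9$. Since $\log4/\log9$ is irrational, $\sigma_\infty$ is constant. Moreover $|\sigma(u)-\sigma_\infty|\le\rho(u)\to0$. As $v$ is arbitrary, the covariance matrices converge, and their limit defines $\Sigma_P$ and $\beta$.

Fix a large $s$, and write $\lambda=k^2u$ with $k$ a power of $2$ and $u\in[s,4s)$. Lindeberg's theorem applies to the sum in \eqref{eq:iid}, and its $W_2$ distance from $\cN(0,\sigma(u)^2)$ tends to zero as $\lambda\to\infty$. Hence the distance of $V_\lambda$ from $\cN(0,\sigma_\infty^2)$ is at most $2\rho(s)+o(1)$. Let $s\to\infty$ and use the Cram\'er--Wold device.

Finally, differentiating \eqref{eq:density} gives
\[
 \frac{d}{du}\E P_u=\frac{\Cov(P_u,N_u)}u=\frac{\beta+o(1)}{2\sqrt u},
\]
and integration yields $\E P_\lambda/\sqrt\lambda\to\beta$.
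\end{proof}

\section{Collapsible costs and the unrevealed cells}\label{sec:collapse}

The following conditions say that the points in a square can be moved to a single location, at the price of their own cost and a boundary error. The origin serves as a root at which points are free. Write $\nabla_xH(S)=H(S+\delta_x)-H(S)$.

\begin{definition}[Collapsible cost]
Let $H$ be a real function on configurations in $D$, continuous at each fixed size, with $H(\varnothing)=0$. It is \emph{collapsible} if there are $K<\infty$ and $\varepsilon\in\{0,-1\}$ such that, for all $S$ and all $x\in D$,
\begin{equation}\label{eq:point}
 |\nabla_xH(S)|\le K|x|,\qquad \nabla_xH(S+\delta_x)=\varepsilon\nabla_xH(S),
\end{equation}
and, for every square $B\subset D$ of side $b$ and all configurations $I$ in $B$ and $O$ in $D\setminus B^\circ$,
\begin{equation}\label{eq:collapse}
 \bigl|H(I+O)-H_B(I)-H(O+|I|\delta_x)\bigr|\le K(b+|x-z_B|).
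\end{equation}
\end{definition}

Tours and the Held--Karp bound will have $\varepsilon=0$, and matching will have $\varepsilon=-1$. From \eqref{eq:point} we get $|H(S)|\le\sqrt2K|S|$ and $H(S+\delta_0)=H(S)$. With the convention $0^0=1$, we also get
\begin{equation}\label{eq:bit}
 H(S+n\delta_x)-H(S)=e_n\nabla_xH(S),\qquad e_n=\sum_{0\le i<n}\varepsilon^i\in\{0,1\}.
\end{equation}

In this section $H$ is collapsible and $\cP=\cP_\kappa$ for an arbitrary finite measure $\kappa$ on $D$. Let $k$ be a power of $\ell\in\{2,3\}$, put $b=1/k$, and give $\cC_k$ the order generated from $\cC_1$ as in Section~\ref{sec:martingale}. Every $\ell$-adic square then precedes its left and lower neighbors of the same size, as one sees in their smallest common ancestor. For $B\in\cC_k$, let $\cP_{>B}$ consist of the points in later cells, and put
\[
 d_B=\operatorname{dist}\bigl(z_B,\ \{0\}\cup\{z_{B'}:B'\text{ is occupied and later than }B\}\bigr).
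\]

\subsection{Absorption of one point}

\begin{lemma}[Mean effect of one point]\label{lem:absorb}
For every $B\in\cC_k$ and every configuration $S$ in the earlier cells,
\[
 |\E\nabla_{z_B}H(S+\cP_{>B})|\le4K\,\E d_B.
\]
\end{lemma}

\begin{proof}
Put $x=z_B$. List the later cells whose corners are within distance $|x|$ of $x$ as $B_1,\ldots,B_n$, in increasing order of $r_j=|x-z_{B_j}|$. Note that $r_j\ge b$. Define
\[
 I_j=\cP\cap B_j,\qquad O_j=S+\cP_{>B}-I_1-\cdots-I_j,\qquad u_j=\E\nabla_xH(O_j).
\]
Apply \eqref{eq:collapse} in $B_j$ with the exteriors $O_j+\delta_x$ and $O_j$, and subtract. The term $H_{B_j}(I_j)$ cancels, and \eqref{eq:point} gives
\[
 \bigl|\nabla_xH(O_{j-1})-\varepsilon^{|I_j|}\nabla_xH(O_j)\bigr|\le4Kr_j\one_{\{I_j\ne\varnothing\}}.
\]
The configurations $I_j$ and $O_j$ are independent. For either value of $\varepsilon$,
\[
 0\le\E\varepsilon^{|I_j|}=e^{-(1-\varepsilon)\kappa(B_j)}\le p_j,\qquad\text{where }p_j=\Pp(I_j=\varnothing).
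\]
Thus $|u_{j-1}|\le4K(1-p_j)r_j+p_j|u_j|$. Since $|u_n|\le K|x|$, iteration yields
\[
 |u_0|\le4K\Bigl(\sum_{j=1}^np_1\cdots p_{j-1}(1-p_j)r_j+p_1\cdots p_n|x|\Bigr)=4K\,\E d_B.\qedhere
\]
\end{proof}

\begin{lemma}[Packing]\label{lem:pack}
There is an absolute constant $C$ such that, for every configuration,
\[
 \sum_{B\text{ occupied}}(d_B-3b)_+^2\le Cb^2\,\#\{B\in\cC_k:B\text{ is empty}\}.
\]
\end{lemma}

\begin{proof}
Suppose $B$ is occupied and $d_B>3b$. Let $A\supset B$ be the largest $\ell$-adic square whose side $a$ is less than $d_B/3$. Then $d_B\le9a$. By the definition of $d_B$, the cell $B$ is the last occupied cell in $A$, and $0\notin A$. Hence $A$ has a left or lower neighbor $A'\subset D$ of side $a$. The cells of $A'$ come after $B$ and lie within distance $\sqrt5a<d_B$ of $z_B$, so they are empty. A given $A'$ arises from at most two squares $A$, and thus from at most two cells $B$.

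Let $A''$ be the square of side $a/2$ concentric with $A'$. At each point of $A''$, the distance to the union of the occupied cells lies in $[a/4,\sqrt5a]$. For a given point this leaves at most four values of $a$, so the point belongs to $A''$ for at most eight cells $B$. Therefore $\sum_B a^2/4$ is at most eight times the area of the empty cells.
\end{proof}

\subsection{Bounded variance and the cutting estimate}

From now on, $\mu$ denotes a fixed Borel probability measure on $D$ of the form
\begin{equation}\label{eq:mu}
 \mu=g\,m+\tau,\qquad \tau\perp m,\qquad g>0\quad m\text{-almost everywhere}.
\end{equation}

\begin{proposition}[Cutting for collapsible costs]\label{prop:collapse}
Let $H$ be collapsible.
\begin{enumerate}
\item[(a)] $\Var H(\cP_\kappa)$ is bounded uniformly over all finite measures $\kappa$ on $D$.
\item[(b)] $\Var R_k(\cP_{\lambda\mu})\to0$ as $\lambda/k^2\to\infty$ with $k$ a power of $2$ or of $3$.
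\end{enumerate}
\end{proposition}

\begin{proof}
Both parts follow from the estimate
\begin{equation}\label{eq:key}
 \sum_{B\in\cC_k}\E\bigl(|\xi_B(H)-\bar H_B|-26Kb\bigr)_+^2\le CK^2b^2\sum_{B\in\cC_k}e^{-\kappa(B)}.
\end{equation}
To prove it, take configurations $S$ in the cells before $B$ and $I$ in $B$, and set
\[
 w(S,I)=\E\bigl[H(S+I+\cP_{>B})-H(S+\cP_{>B})\bigr]-H_B(I).
\]
Use \eqref{eq:collapse} with $x=z_B$, then \eqref{eq:bit} and Lemma~\ref{lem:absorb}. This gives
\[
 |w(S,I)|\le13Kb+U_B,\qquad U_B=4K\one_{\{I\ne\varnothing\}}\E(d_B-3b)_+.
\]
When $S$ and $I$ are the points of $\cP$, the variable $\xi_B(H)-\bar H_B$ is $w(S,I)$ minus its mean over $I$. The term indexed by $B$ on the left of \eqref{eq:key} is therefore at most
\[
 \E(U_B+\E U_B)^2\le4\E U_B^2\le64K^2\,\E\bigl[\one_{\{B\text{ occupied}\}}(d_B-3b)_+^2\bigr],
\]
where we used Jensen's inequality and the independence of $I$ and $d_B$. Lemma~\ref{lem:pack} now proves \eqref{eq:key}.

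For (a), note that $\xi_B(H)-\bar H_B=\xi_B(R_k)$ when $B\in\cC_k$. These $b^{-2}$ increments are orthogonal, so \eqref{eq:key} bounds $\Var R_k$ by an absolute multiple of $K^2$. As $k\to\infty$ with $\kappa$ fixed, $|H-R_k|\le\sqrt2K|\cP|/k$ tends to zero in $L^2$.

For (b), let $B\in\cC_{k\ell^j}$ lie in $Q\in\cC_k$, and now let $b=1/(k\ell^j)$. Then
\[
 \xi_B(R_k)=\bigl(\xi_B(H)-\bar H_B\bigr)-\bigl(\xi_B(H_Q)-\bar H_B\bigr).
\]
The order inside $Q$ is a scaled copy of the order in $D$. We may thus apply \eqref{eq:key} in $D$ and, after scaling, in each $Q$. This gives
\[
 \sum_B\E\bigl(|\xi_B(R_k)|-52Kb\bigr)_+^2\le4CK^2b^2\sum_Be^{-\lambda\mu(B)}\le4CK^2\int_De^{-\lambda b^2g}\,dm,
\]
by Jensen's inequality in each cell. For fixed $j$ we have $\lambda b^2\to\infty$, and the integral tends to zero. This verifies \eqref{eq:test}.
\end{proof}

\section{General sampling laws and fixed sample sizes}\label{sec:laws}

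Let $H$ be a finite vector of collapsible costs. Propositions~\ref{prop:collapse} and \ref{prop:clt} give \eqref{eq:hom}. In particular,
\[
 \Sigma(t):=\Cov P_t\longrightarrow\Sigma_P,\qquad \gamma(t):=t^{-1/2}\Cov(P_t,N_t)\longrightarrow\beta/2.
\]
Both functions are bounded on $(0,\infty)$ by Proposition~\ref{prop:collapse}(a). For $\mu$ as in \eqref{eq:mu}, write $P_{\lambda,\mu}=H(\cP_{\lambda\mu})$, and let $H_{n,\mu}$ be the cost of $n$ independent points with law $\mu$. For $A\subset D$, let $N_A$ count the points of $\cP_{\lambda\mu}$ in $A$, and put
\[
 Z_A=\bar N_A/\sqrt\lambda,\qquad a_A=\int_A\sqrt g\,dm.
\]

\subsection{Poisson samples}

\begin{proposition}[Poisson limit]\label{prop:poisson}
Let $A$ be $D$ or the complement in $D$ of a square. As $\lambda\to\infty$,
\[
 (\bar P_{\lambda,\mu},Z_A)\xrightarrow{W_2}
 \cN\left(0,\begin{pmatrix}\Sigma_P&a_A\beta/2\\ a_A\beta^\top/2&\mu(A)\end{pmatrix}\right).
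\]
\end{proposition}

\begin{proof}
Fix $s$, and write $\lambda=k^2u$ with $k$ a power of $2$ and $u\in[s,4s)$. Consider a sequence $\lambda\to\infty$ along which $u$ has a limit $u_*$. Put $X_Q=k\bar H_Q$ and $X=k^{-1}\sum_QX_Q$, and let $Q(x)$ be the cell containing $x$.

Lebesgue's differentiation theorem for measures \citep[Chapter~7]{Rudin} gives $k^2|\mu-g(x)m|(Q(x))\to0$ for $m$-almost every $x$. For such $x$, the intensity measure in $Q(x)$, rescaled to $D$, converges in total variation to $u_*g(x)m$. The laws of the corresponding Poisson processes then converge in total variation too, and the bound $|H(S)|\le C|S|$ keeps every moment bounded. Since $m(\partial A)=0$, we obtain
\begin{align*}
 \Cov X&=\int_D\Cov X_{Q(x)}\,dx\longrightarrow\int_D\Sigma(u_*g)\,dm,\\
 \Cov(X,Z_A)&=\int_Du^{-1/2}\Cov(X_{Q(x)},N_{Q(x)\cap A})\,dx\longrightarrow\int_A\sqrt g\,\gamma(u_*g)\,dm.
\end{align*}
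The limits pass under the integrals by Proposition~\ref{prop:collapse}(a). Indeed, the first integrand is bounded, and the second is at most $Ck\sqrt{\mu(Q(x))}$, which is bounded in $L^2(m)$.

We next check Lindeberg's condition. For the costs, the Lindeberg sum at level $\theta>0$ is
\[
 \int_D\E\bigl[|X_{Q(x)}|^2\one_{\{|X_{Q(x)}|>\theta k\}}\bigr]\,dx,
\]
and this tends to zero by bounded convergence. For the counts, consider first the cells with $\mu(Q)>1/k$. There are fewer than $k$ of them, so deleting their costs changes $X$ by $O(k^{-1/2})$ in $L^2$. Their total contribution to $N_A$ is independent of all remaining terms, and we split it into $k$ independent Poisson variables of equal mean. Every count now has mean at most $\lambda/k$. The fourth moments of the corresponding terms of $Z_A$ sum to at most $3/k+1/\lambda$, which gives the condition for the counts.

Thus $(X,Z_A)$ converges in $W_2$ to the centered Gaussian law with the covariances above and count variance $\mu(A)$. Now let $s\to\infty$. The difference $\bar P_{\lambda,\mu}-X=\bar R_k$ is uniformly small in $L^2$ by Proposition~\ref{prop:collapse}(b). By dominated convergence, the two limiting integrals tend to $\Sigma_P$ and $a_A\beta/2$, uniformly over $u_*\ge s$.
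\end{proof}

\subsection{Fixed sample sizes}

Resampling a small corner of a fixed-size sample changes the cost only slightly, and produces a law with a bounded density relative to the Poisson law.

\begin{proposition}[Fixed-size limit]\label{prop:fixed}
As $n\to\infty$,
\[
 H_{n,\mu}-\E P_{n,\mu}\xrightarrow{W_2}\cN\bigl(0,\Sigma_P-a_D^2\beta\beta^\top/4\bigr).
\]
In particular, $\E H_{n,\mu}-\E P_{n,\mu}\to0$, and $\bar H_{n,\mu}$ has the same limit.
\end{proposition}

\begin{proof}
Let $\pi_t(j)$ be the Poisson probabilities with mean $t$. The local limit theorem states that $\sqrt{2\pi t}\,\pi_t(j)-e^{-(j-t)^2/(2t)}\to0$ as $t\to\infty$, uniformly over integers $j$.

Fix $0<b\le1/2$, and put $B=[0,b]^2$, $A=D\setminus B$, and $p=\mu(B)$. By \eqref{eq:mu}, $0<p\le\mu([0,1/2]^2)<1$. Split the sample into its parts $I$ in $B$ and $O$ in $A$. Let $I'$ be an independent copy of $\cP_{n\mu}\cap B$.

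The sample is $\cP_{n\mu}$ conditioned to have $n$ points. Hence the law of $I$ has density $\pi_{n(1-p)}(n-|I|)/\pi_n(n)$ relative to that of $I'$, and this density is bounded uniformly in $n$ and $b$. By Proposition~\ref{prop:collapse}(a) and scaling, both $H_B(I')$ and $H_B(I)$ are therefore within $Cb$ of $\E H_B(I')$ in $L^2$. Taking $x=0$ in \eqref{eq:collapse} gives $|H(I+O)-H_B(I)-H(O)|\le Cb$, and likewise for $I'$. Consequently
\begin{equation}\label{eq:corner}
 \|H(I+O)-H(I'+O)\|_2\le Cb,
\end{equation}
with $C$ independent of $n$ and $b$.

The law of $I'+O$ has density
\[
 \frac{\pi_{np}(n-N_A)}{\pi_n(n)}=p^{-1/2}e^{-Z_A^2/(2p)}+o(1)
\]
relative to that of $\cP_{n\mu}$, where the error is uniform for fixed $b$. Let $(G,Z)$ be the Gaussian limit in Proposition~\ref{prop:poisson}. For every continuous $f$ of at most quadratic growth,
\[
 \E f\bigl(H(I'+O)-\E P_{n,\mu}\bigr)\longrightarrow\E\bigl[p^{-1/2}e^{-Z^2/(2p)}f(G)\bigr]=\E[f(G)\mid Z+Z'=0],
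\]
where $Z'\sim\cN(0,p)$ is independent of $(G,Z)$. Here $Z+Z'$ has variance one and covariance $a_A\beta/2$ with $G$. The conditional law is thus $\cN(0,\Sigma_P-a_A^2\beta\beta^\top/4)$. Combine this with \eqref{eq:corner} and let $b\downarrow0$.
\end{proof}

\section{Directions of zero variance}\label{sec:null}

For uniform samples, Proposition~\ref{prop:fixed} gives $\E H_{n,m}/\sqrt n\to\beta$ and the limiting covariance
\[
 S_1=\Sigma_P-\beta\beta^\top/4.
\]
The next argument is a Poisson version of \citet[Proposition~7.1]{Su}, which follows a principle of \citet{WA}.

\begin{proposition}[Zero variance forces boundedness]\label{prop:null}
Let $H$ be a vector of collapsible costs. If $v^\top S_1v=0$, then $f=v^\top H$ is bounded on all configurations in $D$.
\end{proposition}

\begin{proof}
The function $f$ satisfies \eqref{eq:collapse} with some constant $K$. Suppose $|f(S)|>2K+1$ for a configuration of size $n$. Since $f(n\delta_0)=0$, continuity gives nonempty open sets $U,U'\subset D^n$ such that every value of $f$ on $U$ differs from every value on $U'$ by at least $2K+1$.

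Take $\lambda=k^2$ and $X=f(\cP_\lambda)-v^\top\beta N_\lambda/(2k)$. By \eqref{eq:hom}, $\Var X\to v^\top S_1v=0$. For $Q\in\cC_k$, put $X_Q=\E[X\mid\cP_\lambda\cap Q]$. When $Q$ contains exactly $n$ points, \eqref{eq:collapse} with $x=z_Q$ shows that $X_Q$ is within $K/k$ of $f_Q$ plus a constant. Consider the events that these points, rescaled to $D$, form a configuration in $U$ or in $U'$, respectively. Their probabilities are positive and do not depend on $k$ or $Q$. The values of $X_Q$ on the two events differ by at least $1/k$, so $\Var X_Q\ge c/k^2$ with $c>0$.

The $\bar X_Q$ are projections of $\bar X$ onto mutually orthogonal subspaces. Hence $\Var X\ge\sum_Q\Var X_Q\ge c$, a contradiction.
\end{proof}

\section{Tours, matchings, and the Held--Karp bound as networks}\label{sec:networks}

Let $\nu$ be a norm on $\R^2$, and let $S$ consist of the points $x_1,\ldots,x_n$. Write $T(S)$ for the least $\nu$-length of a closed tour of $S$ and, for even $n$, write $M(S)$ for the least $\nu$-length of a perfect matching. The Held--Karp value $L(S)$ is the minimum of $\sum_{i<j}y_{ij}\nu(x_i-x_j)$ over nonnegative edge weights giving weight exactly two to the edges at each index and at least two to each nontrivial cut. All costs vanish on the empty configuration, and $T=L=0$ on a single point.

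\begin{theorem}[Joint optimization limits]\label{thm:main}
Let each coordinate of a finite vector $H$ be one of $T$, $M$, $L$, in a norm that may depend on the coordinate. In matching coordinates, an odd sample is completed by a point at the origin. Then the limits $\beta=\lim\E H_{n,m}/\sqrt n$ and $S_1=\lim\Cov H_{n,m}$ exist. For every $\mu$ as in \eqref{eq:mu}, with $a=\int_D\sqrt g\,dm$,
\begin{gather*}
 \bar H_{n,\mu}\xrightarrow{W_2}\cN\Bigl(0,S_1+\frac{1-a^2}4\beta\beta^\top\Bigr),
 \qquad \E H_{n,\mu}-\E P_{n,\mu}\longrightarrow0,\\
 \Bigl(\bar P_{\lambda,\mu},\frac{|\cP_{\lambda\mu}|-\lambda}{\sqrt\lambda}\Bigr)\xrightarrow{W_2}
 \cN\left(0,\begin{pmatrix}S_1+\beta\beta^\top/4&a\beta/2\\ a\beta^\top/2&1\end{pmatrix}\right),
\end{gather*}
with convergence of all covariances. The entries of $\beta$ and the marginal limiting variances are positive. If $H=(T,M,L)$ in the Euclidean norm, the limiting covariance for fixed sample sizes is positive definite.
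\end{theorem}

\subsection{A common boundary comparison}

A \emph{network} is a finite family of segments with nonnegative weights. Its length is the weighted sum of their $\nu$-lengths. The degree of a point is the total weight of the segments ending there. The cut weight of $U\subset\R^2$ is the total weight of the segments with exactly one endpoint in $U$. We say that $U$ \emph{splits} $S$ if it contains some but not all points of $S$. Each cost is the least length of a network that is feasible for $S$ in the following sense.
\begin{itemize}
\item For $L$: every set splitting $S$ has cut weight at least two.
\item For $T$: the same condition holds, the weights are integers, and all degrees are even.
\item For $M$: the weights are integers, and the degree of each point has the parity of its multiplicity in $S$.
\end{itemize}

Indeed, a solution of the original problem is a feasible network. Conversely, for $T$ we shortcut an Euler circuit of the component containing $S$. For $M$ we pair off coincident points and shortcut edge-disjoint paths that pair the odd vertices, as in \citet{EJ}. For $L$ we use the following case of the parsimonious property \citep[Theorem~1]{GB93}. Let $V$ be a finite pseudometric space and $V_0\subset V$, with $|V_0|\ge2$. The least cost of nonnegative edge weights giving weight at least two to every cut that splits $V_0$ is unchanged if we also require degree two on $V_0$ and degree zero elsewhere. We apply this with $V_0$ the set of indices of $S$, each joined to the network vertex at its location by an edge of length zero and weight two.

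Let $F$ be one of the three costs. It follows that $T$ and $L$ ignore multiplicities, and that $M$ depends only on their parities. Also,
\begin{equation}\label{eq:move}
 |F(S+n\delta_x)-F(S+n\delta_y)|\le2\nu(x-y),
\end{equation}
because adding the segment $xy$ converts a network for either configuration into one for the other. The segment has weight two for $T$ and $L$, and weight $n\bmod2$ for $M$.

\begin{lemma}[Rooted costs]\label{lem:geometry}
For $F\in\{T,M,L\}$, the cost $H(S)=F(S+|S|\delta_0)$ is collapsible.
\end{lemma}

\begin{proof}
Continuity follows from \eqref{eq:move}. The remarks on multiplicities give $H(S+\delta_0)=H(S)$ and the identity in \eqref{eq:point}, with $\varepsilon=0$ for $T,L$ and $\varepsilon=-1$ for $M$. Moving $x$ to the origin gives the inequality in \eqref{eq:point}.

By \eqref{eq:move}, it remains to prove \eqref{eq:collapse} for $x=z=z_B$ and $I\ne\varnothing$. Put $O'=O+(|I|+|O|)\delta_0$, which is nonempty and avoids $B^\circ$. If $p$ is the $\nu$-perimeter of $B$, it suffices to show that
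\begin{equation}\label{eq:patch}
 0\le F(I+|I|\delta_z)+F(O'+|I|\delta_z)-F(I+O')\le6p.
\end{equation}
The union of feasible networks for the first two configurations is feasible for the third. This is the lower bound.

For the upper bound, take an optimal network for $I+O'$ and subdivide its segments where they enter or leave $B$. This preserves feasibility and length. The pieces contained in $B$ form the inner network, and the other pieces form the outer network. Regard $\partial B$ as a polygon whose vertices are its corners, the segment endpoints on it, and the points of $I+O'$ on it. Add this polygon with weight two to each network.

We check the cut conditions for $T$ and $L$. A set $U$ that splits the polygon's vertices has cut weight at least four. Otherwise, after taking complements, $U$ contains none of them. If $U$ splits $I+\delta_z$, its inner cut weight equals the cut weight of $U\cap B^\circ$ in the subdivided network. That weight is at least two, since $U\cap B^\circ$ splits $I+O'$. If $U$ splits $O'+\delta_z$, the same argument applies to the outer network and $U\setminus B$.

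For $T$ and $M$, the degrees in each network have the required parities off $\partial B$. By the handshake lemma, an even number of polygon vertices have the wrong parity. Raising the weight by one on alternate arcs between them corrects this. The two networks are now feasible for $I+|I|\delta_z$ and $O'+|I|\delta_z$, and each has gained length at most $3p$. This proves \eqref{eq:patch}.
\end{proof}

\subsection{An unbounded gap and positive definiteness}

A bridgeless connected graph satisfies the cut conditions, whereas a closed curve must spend extra length at each of its odd vertices. This familiar source of integrality gaps gives the separation we need.

\begin{lemma}[Brick wall]\label{lem:wall}
In the Euclidean norm, $T-L$ is unbounded on configurations in $D$.
\end{lemma}

\begin{proof}
From the union of the cell boundaries of $\cC_k$, delete the open edges $\{i/k\}\times(j/k,(j+1)/k)$ with $0<i<k$ and $i+j$ odd. The remaining graph $\Gamma$ is connected, each of its edges lies on a cycle, and its $(k-1)^2$ interior vertices have degree three. Let $|\Gamma|$ be its length. Subdividing $\Gamma$ and using weights one and two gives $L(S)\le|\Gamma|$ and $T(S)\le2|\Gamma|$ for all finite $S\subset\Gamma$.

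Take increasing finite subsets with dense union in $\Gamma$, and parametrize their optimal tours at constant speed. By the Arzel\`a--Ascoli theorem, a subsequence converges to a closed Lipschitz curve $c$. This curve covers $\Gamma$ and has length at most $\sup_{S\subset\Gamma}T(S)$.

Fix an interior vertex $y$. The periodic function $|c(t)-y|$ takes each value $r\in(0,1/(2k))$ at least three times. Unless $r$ is one of its countably many local extreme values, the number of times is even or infinite, and hence at least four. By the one-dimensional coarea formula, $c$ has length at least $4/(2k)$ in the open disc of radius $1/(2k)$ about $y$, where $\Gamma$ has length $3/(2k)$. These discs are disjoint, and outside them $c$ is at least as long as $\Gamma$. Therefore
\[
 \sup_{S\subset\Gamma}\bigl(T(S)-L(S)\bigr)\ge\frac{(k-1)^2}{2k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
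For matching, the rooted cost of Lemma~\ref{lem:geometry} is the completed cost in the theorem. For $T$ and $L$, rooting changes the cost of a nonempty $S$ by at most $2\min_{x\in S}\nu(x)$. This change is bounded. It tends to zero in $L^2$ under both sampling schemes, because every neighborhood of the origin has positive $\mu$-mass. All the convergence statements therefore follow from \eqref{eq:hom} and Propositions~\ref{prop:poisson} and \ref{prop:fixed}.

Since $a\le1$, every limiting cost covariance dominates $S_1$. It remains to treat $\beta$ and $S_1$. For even $n$, each cost is at least a positive constant times $\sum_i\min_{j\ne i}|x_i-x_j|$, because every index has degree at least one. For uniform points, a union bound shows that each minimum exceeds $(2\pi n)^{-1/2}$ with probability at least $1/2$. So the entries of $\beta$ are positive. In particular each cost is unbounded, and Proposition~\ref{prop:null} makes the diagonal of $S_1$ positive.

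Finally, let $H=(T,M,L)$ be Euclidean and suppose $v^\top S_1v=0$. By Proposition~\ref{prop:null}, $v_1T+v_2M+v_3L$ is bounded on even configurations. As in \citet{Su}, we first test this on doubled configurations and on grids. Doubling every point preserves $T$ and $L$ and makes $M$ zero. Hence $v_1T+v_3L$ is bounded on all configurations, and then $v_2=0$ because $M$ is unbounded. On the grid $\{z_Q:Q\in\cC_k\}$, $k\ge2$, a Held--Karp solution has total weight $k^2$ on edges of length at least $1/k$. Visiting the rows in turn gives
\[
 k\le L\le T\le k+\sqrt2.
\]
Thus $v_1+v_3=0$, and Lemma~\ref{lem:wall} forces $v=0$.
\end{proof}

Corollary~\ref{cor:main} is the case $\mu=m$ of the theorem for the Euclidean vector $(T,M,L)$.

\begin{thebibliography}{}

\bibitem[Aizenman and Wehr(1990)]{AW}
Aizenman, M. and Wehr, J. (1990). Rounding effects of quenched randomness on first-order phase transitions. {\em Comm. Math. Phys.}, 130:489--528.

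\bibitem[Beardwood et~al.(1959)]{BHH}
Beardwood, J., Halton, J.~H., and Hammersley, J.~M. (1959). The shortest path through many points. {\em Proc. Cambridge Philos. Soc.}, 55:299--327.

\bibitem[Chatterjee(2014)]{Cha14}
Chatterjee, S. (2014). A short survey of Stein's method. In {\em Proceedings of the ICM, Seoul 2014}, volume~IV, pages 1--24.

\bibitem[Chatterjee(2018)]{Cha18}
Chatterjee, S. (2018). On the decay of correlations in the random field Ising model. {\em Comm. Math. Phys.}, 362:253--267.

\bibitem[Edmonds and Johnson(1973)]{EJ}
Edmonds, J. and Johnson, E.~L. (1973). Matching, Euler tours and the Chinese postman. {\em Math. Programming}, 5:88--124.

\bibitem[Feng(2026)]{Feng}
Feng, S. (2026). Variance bounds for minimum perfect matching problem by random walk on multinomial distribution. arXiv:2610.14337.

\bibitem[Frieze and Pegden(2017)]{FP}
Frieze, A. and Pegden, W. (2017). Separating subadditive Euclidean functionals. {\em Random Structures Algorithms}, 51:375--403.

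\bibitem[Goemans and Bertsimas(1991)]{GB91}
Goemans, M.~X. and Bertsimas, D.~J. (1991). Probabilistic analysis of the Held and Karp lower bound for the Euclidean traveling salesman problem. {\em Math. Oper. Res.}, 16:72--89.

\bibitem[Goemans and Bertsimas(1993)]{GB93}
Goemans, M.~X. and Bertsimas, D.~J. (1993). Survivable networks, linear programming relaxations and the parsimonious property. {\em Math. Programming}, 60:145--166.

\bibitem[Holst(1981)]{Holst}
Holst, L. (1981). Some conditional limit theorems in exponential families. {\em Ann. Probab.}, 9:818--830.

\bibitem[Karp(1977)]{Karp}
Karp, R.~M. (1977). Probabilistic analysis of partitioning algorithms for the traveling-salesman problem in the plane. {\em Math. Oper. Res.}, 2:209--224.

\bibitem[Kesten and Lee(1996)]{KL}
Kesten, H. and Lee, S. (1996). The central limit theorem for weighted minimal spanning trees on random points. {\em Ann. Appl. Probab.}, 6:495--527.

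\bibitem[Le~Cam(1958)]{LeCam}
Le~Cam, L. (1958). Un th\'eor\`eme sur la division d'un intervalle par des points pris au hasard. {\em Publ. Inst. Statist. Univ. Paris}, 7:7--16.

\bibitem[Penrose and Yukich(2001)]{PY}
Penrose, M.~D. and Yukich, J.~E. (2001). Central limit theorems for some graphs in computational geometry. {\em Ann. Appl. Probab.}, 11:1005--1041.

\bibitem[Revuz and Yor(1999)]{RY}
Revuz, D. and Yor, M. (1999). {\em Continuous Martingales and Brownian Motion}. Springer, third edition.

\bibitem[Rhee and Talagrand(1989)]{RT}
Rhee, W.~T. and Talagrand, M. (1989). A sharp deviation inequality for the stochastic traveling salesman problem. {\em Ann. Probab.}, 17:1--8.

\bibitem[Rudin(1987)]{Rudin}
Rudin, W. (1987). {\em Real and Complex Analysis}. McGraw-Hill, third edition.

\bibitem[Steele(1981)]{Steele}
Steele, J.~M. (1981). Subadditive Euclidean functionals and nonlinear growth in geometric probability. {\em Ann. Probab.}, 9:365--376.

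\bibitem[Su(2026)]{Su}
Su, Z.-Y. (2026). A boundary comparison method for Gaussian fluctuations in planar Euclidean optimization. arXiv:2611.31241.

\bibitem[Villani(2009)]{Villani}
Villani, C. (2009). {\em Optimal Transport: Old and New}. Springer.

\bibitem[Wehr and Aizenman(1990)]{WA}
Wehr, J. and Aizenman, M. (1990). Fluctuations of extensive functions of quenched random couplings. {\em J. Stat. Phys.}, 60:287--306.

\bibitem[Yukich(1998)]{Yukich}
Yukich, J.~E. (1998). {\em Probability Theory of Classical Euclidean Optimization Problems}. Lecture Notes in Mathematics 1675. Springer.

\end{thebibliography}
\end{document}
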